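# Deterministic (2/3 − ε)-Approximation of Matroid Intersection Using Only Greedy Scans

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matroid intersection problem asks for a largest set that is independent in two given matroids on $n$ elements; let $r$ be its size. Terao [WADS 2025] proved that a $(2/3-\varepsilon)$-approximation can be computed deterministically with $O(n/\varepsilon+r\log r)$ independence queries. We give a short proof from first principles, which also improves the bound to $O(n\log(1/\varepsilon))$. The algorithm alternates two greedy scans, and the analysis compares an upper and a lower bound on the size of one set. Terao's rank-oracle and semi-streaming theorems follow at once. A separate section extends the argument to a deterministic $(1-\varepsilon)$-approximation with $O(n/\varepsilon^2)$ independence queries.

## 1 Introduction

Let $\mathcal M_1=(V,\mathcal I_1)$ and $\mathcal M_2=(V,\mathcal I_2)$ be matroids with $|V|=n$. The *matroid intersection problem* asks for a largest member of $\mathcal I_1\cap\mathcal I_2$, and $r$ denotes the size of such a set. Bipartite matching is the best-known special case. We measure an algorithm by its number of *independence queries*, each of which tests one set in one matroid.

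Edmonds [8] solved the problem with polynomially many queries. For a $(1-\varepsilon)$-approximation, Cunningham's method [7] needs $O(nr/\varepsilon)$ queries, as noted by Chekuri–Quanrud [5]. The augmenting sets of Chakrabarty–Lee–Sidford–Singla–Wong [4] led to Blikstad's bound of $\tilde O(n\sqrt r/\varepsilon)$ [2]. Using Quanrud's sparsification [16], Blikstad–Tu [3] obtained a randomized algorithm with a nearly linear number of queries. The first deterministic nearly linear algorithm to beat the greedy ratio $1/2$ for all $r$ is due to Terao.

**Theorem 1** (Terao [17, Theorem 1]). *For every $\varepsilon>0$, a common independent set of size at least $(2/3-\varepsilon)r$ can be computed deterministically with $O(n/\varepsilon+r\log r)$ independence queries.*

The proof in [17] stops Blikstad's algorithm early. It rests on Cunningham's bound on augmenting path lengths, binary search in the exchange graph, three results on augmenting sets from [4], and the analysis of two refinement procedures from [2].

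More recently, Huang–Kobayashi [10] gave a deterministic $(1-\varepsilon)$-approximation with $O(n\log r/\varepsilon^2)$ queries, which Terao [18] extended to the weighted problem. Their auction framework avoids augmenting paths. It maintains prices, exchanges elements along fundamental circuits, and is analysed through minimum-price bases and weight splitting. Because of the factor $\log r$, their bound as stated does not imply Theorem 1.

We prove the following stronger form of Theorem 1.

**Theorem 2.** *Let $0<\varepsilon<1$ and $t=\lceil\log_2(1/\varepsilon)\rceil$. A common independent set of size at least $(2/3-\varepsilon)r$ can be computed deterministically with at most $(4t+2)n$ independence queries.*

The algorithm keeps a maximal common independent set $S$ and a growing subset $Y$ of *locked* elements. In each round, one greedy scan locks new elements and another rebuilds $S$ around them. If the output $S$ falls short of the optimum by $d$, we show that
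$$(1-2^{-t})\,d\ \le\ |Y|\ \le\ |S|-d .$$
Thus $|S|$ is at least about $2d$, which gives the ratio $2/3$. The whole proof is in Section 3 and uses only three basic properties of the span. It needs no exchange graph, circuits, binary search or weighted bases.

The same algorithm also gives the other two theorems of [17]. These state that the same ratio is attainable with $O(n/\varepsilon)$ rank queries, and with $O(1/\varepsilon)$ passes over a stream using $O((r_1+r_2)/\varepsilon)$ memory, where $r_j$ is the rank of $\mathcal M_j$.

**Corollary 3.** *The set in Theorem 2 can be computed with at most $(4t+2)n$ rank queries. It can also be computed in $2t+1$ passes over an adversarially ordered stream, storing $O(r)$ elements.*

Asymptotically, the streaming bound is already covered by [10]. For a direct comparison with that paper, we also show that our counting argument reaches the ratio $1-\varepsilon$, without the factor $\log r$. This is not needed for Theorem 1.

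**Theorem 4.** *For every $0<\varepsilon<1$, a common independent set of size at least $(1-\varepsilon)r$ can be computed deterministically with $O(n/\varepsilon^2)$ independence queries.*

**Sources of the ideas.** The closest earlier work is that of Huang–Kobayashi [10], which builds on the matching auction of Assadi–Liu–Tarjan [1] and on Fleiner's stable matching framework [9]. Algorithm 1 can be read as such an auction with two prices. Algorithm 2 is a variant of their auction that treats one price at a time, and its number of rounds is bounded by the averaging argument of [1]. Lemma 5 corresponds to the monotonicity of prices, which is proved in terms of spans in [18]. Level sets are used to bound the optimum in [3].

Using two priority levels to obtain the ratio $2/3$, and $k$ levels to obtain $k/(k+1)$, goes back to work on stable and popular matchings by Király [13] and Kavitha [12]; see [6] for matroids. A scan that tests different sets in the two matroids occurs in Blikstad's refinement procedure [2]. One round of Algorithm 1 resembles the three-pass greedy algorithm for bipartite matching [14, 11]. Our contribution is the reduction to plain greedy scans and their short analysis, chiefly Lemma 6.

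## 2 Preliminaries

**Set Notation.** We abbreviate $X\cup\{v\}$ to $X+v$ and $X\cup Z$ to $X+Z$.

**Matroid.** A matroid $(V,\mathcal I)$ consists of a finite set $V$ and a nonempty family $\mathcal I$ of *independent* subsets. The family is closed under taking subsets, and whenever $I,J\in\mathcal I$ and $|I|<|J|$, some $v\in J\setminus I$ has $I+v\in\mathcal I$.

**Rank and Span.** The rank of $X\subseteq V$ is the largest size of an independent subset of $X$. Its span is $\operatorname{span}(X)=\{v\in V:\operatorname{rank}(X+v)=\operatorname{rank}(X)\}$. We use the following textbook facts [15, Sections 1.3–1.4].

- **(S1)** $X\subseteq\operatorname{span}(X)$, and $X\subseteq\operatorname{span}(Z)$ implies $\operatorname{span}(X)\subseteq\operatorname{span}(Z)$.
- **(S2)** For $I\in\mathcal I$, we have $v\notin\operatorname{span}(I)$ if and only if $v\notin I$ and $I+v\in\mathcal I$.
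- **(S3)** For $I\in\mathcal I$ and $X\subseteq V$, we have $|I\cap\operatorname{span}(X)|\le|X|$.

**Matroid Intersection.** A subscript on rank or span indicates the matroid. Throughout, $O\in\mathcal I_1\cap\mathcal I_2$ is a fixed set with $|O|=r$.

## 3 (2/3 − ε)-Approximation Algorithm using Linear Independence-Oracle Queries

This section proves Theorem 2, and with it Theorem 1. To *extend a common independent set greedily* means to go once through the elements outside it, adding each element that keeps the set independent in both matroids.

> **Algorithm 1**
>
> 1. Set $Y\gets\emptyset$, and obtain $S_0$ by extending $\emptyset$ greedily.
> 2. For $i=1,\dots,t$:
>    - **Lock.** For each $v\in V\setminus S_{i-1}$ in turn: if $S_{i-1}+Y+v\in\mathcal I_1$ and $Y+v\in\mathcal I_2$, add $v$ to $Y$.
>    - **Rebuild.** Obtain $S_i$ by extending a copy of $Y$ greedily, trying the elements of $S_{i-1}$ first.
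> 3. Return $S_t$.

Let $Y_i$ be the set $Y$ after round $i$, and let $Y_0=\emptyset$. By induction, round $i$ starts with $Y\subseteq S_{i-1}\in\mathcal I_1\cap\mathcal I_2$, and its locking scan preserves $S_{i-1}+Y\in\mathcal I_1$ and $Y\in\mathcal I_2$. Hence $Y_i$ and its extension $S_i$ are common independent sets.

By (S2), an element that fails a test is spanned by the set to which we tried to add it. These sets only grow during a scan, so
$$V=\operatorname{span}_1(S_i)\cup\operatorname{span}_2(S_i)\qquad(0\le i\le t),\tag{1}$$
$$V=\operatorname{span}_1(S_{i-1}+Y_i)\cup\operatorname{span}_2(Y_i)\qquad(1\le i\le t).\tag{2}$$

**Lemma 5.** *For $1\le i\le t$, we have $\operatorname{span}_2(S_{i-1})\subseteq\operatorname{span}_2(S_i)$ and $|S_{i-1}|\le|S_i|$.*

*Proof.* While the rebuilding scan tries the elements of $S_{i-1}$, every tested set is contained in $S_{i-1}+Y_i\in\mathcal I_1$. So these elements can be rejected only by $\mathcal M_2$, and $S_{i-1}\subseteq\operatorname{span}_2(S_i)$. The two claims follow from (S1) and (S3). ∎

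Put $d=r-|S_t|$. We bound the number of locked elements from both sides.

**Lemma 6.** $|Y_t|\le|S_t|-d$.

*Proof.* Let $P=O\setminus\operatorname{span}_2(S_t)$. Then $P\in\mathcal I_1$, and $|P|\ge d$ by (S3). By Lemma 5, $P$ is disjoint from every $\operatorname{span}_2(S_i)$. Hence (1) gives $P\subseteq\operatorname{span}_1(S_i)$ for all $0\le i\le t$.

Just before an element $v$ is added to $Y$ in round $i$, (S2) and (S1) give
$$v\notin\operatorname{span}_1(S_{i-1}+Y)\supseteq\operatorname{span}_1(P+Y).$$
So each locked element enlarges $P+Y$ by one and keeps it in $\mathcal I_1$. At the end, $P+Y_t$ is an $\mathcal M_1$-independent subset of $\operatorname{span}_1(S_t)$ with $|P|+|Y_t|$ elements. By (S3), $d+|Y_t|\le|S_t|$. ∎

**Lemma 7.** $|Y_t|\ge(1-2^{-t})\,d$.

*Proof.* Apply (S3) to $O$ and each of the two spans in (2). Since $Y_{i-1}\subseteq S_{i-1}\cap Y_i$, we get
$$r\le|S_{i-1}+Y_i|+|Y_i|\le|S_{i-1}|+2|Y_i|-|Y_{i-1}|.$$
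Lemma 5 gives $|S_{i-1}|\le|S_t|$, so $d\le2|Y_i|-|Y_{i-1}|$. Equivalently,
$$d-|Y_i|\le\tfrac12\,(d-|Y_{i-1}|).$$
As $Y_0=\emptyset$, it follows that $d-|Y_t|\le2^{-t}d$. ∎

*Proof of Theorems 1 and 2.* Lemmas 6 and 7 give $(1-2^{-t})d\le|S_t|-d=r-2d$. Therefore $3d\le r+2^{-t}d\le(1+\varepsilon)r$, and so
$$|S_t|=r-d\ge(2/3-\varepsilon)r.$$
The algorithm makes $2t+1$ scans, each with at most two queries per element. This proves Theorem 2.

Since $(4t+2)n=O(n/\varepsilon)$, Theorem 1 follows for $\varepsilon<1$. For larger $\varepsilon$, the empty set suffices. ∎

## 4 (2/3 − ε)-Approximation Algorithm in the Rank-Oracle and Semi-Streaming Models

A *rank query* returns the rank of a set. In the *semi-streaming model*, each pass presents the elements of $V$ one at a time, and the algorithm may query sets of elements that it currently holds. Algorithm 1 works in both models without change.

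*Proof of Corollary 3.* A set $X$ is independent exactly when $\operatorname{rank}(X)=|X|$, so one rank query simulates one independence query.

In a stream, each of the $2t+1$ scans takes one pass. The only constraint on the order is that a rebuilding scan begins with $S_{i-1}$, and these elements can be read from memory before the pass. Round $i$ stores only $S_{i-1}$, $Y$ and $S_i$. Each is a common independent set and so has at most $r$ elements. ∎

## 5 (1 − ε)-Approximation Algorithm using Linear Independence-Oracle Queries

To prove Theorem 4, we replace the two states "unlocked" and "locked" by $k=\lceil2/\varepsilon\rceil$ levels. The algorithm keeps a set $T$ in which every element has a level in $\{1,\dots,k\}$. Let $T_j$ be the set of elements of $T$ with level at least $j$, so that $T_1=T$ and $T_{k+1}=\emptyset$.

> **Algorithm 2**
>
> 1. Set $T\gets\emptyset$.
> 2. Repeat $k^2$ times:
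>    - **Grow.** For $j=1,\dots,k$, perform *scan $j$*: for each $v\in V\setminus T$ in turn, if $T+v\in\mathcal I_1$ and $T_j+v\in\mathcal I_2$, insert $v$ into $T$ with level $j$.
>    - **Prune.** Go through $T$ in order of non-increasing level. Keep an element if it forms an $\mathcal M_2$-independent set with those already kept, and delete it otherwise.
> 3. Return $T$.

We always have $T\in\mathcal I_1$, and $T\in\mathcal I_2$ between rounds. Also $T_j\in\mathcal I_2$ throughout scan $j$, because the earlier scans of the round insert only at lower levels. As in (2), at the end of scan $j$ we have
$$V=\operatorname{span}_1(T)\cup\operatorname{span}_2(T_j).\tag{3}$$

A pruned element is spanned in $\mathcal M_2$ by kept elements of at least its own level. Hence, for every $j$,
$$\operatorname{span}_2(T_j)\text{ never shrinks.}\tag{4}$$

The next proof applies the argument of Lemma 6 to each level.

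**Lemma 8.** *After every growing step, $|T|\ge\frac{k}{k+1}\,r$.*

*Proof.* Write $\hat T$ and $\hat T_j$ for the sets at this moment. Fix $j\in\{1,\dots,k\}$ and let $P=O\setminus\operatorname{span}_2(\hat T_j)$. Then $|P|\ge r-|\hat T_j|$ by (S3). By (3) and (4), in this round and in every earlier one, $P\subseteq\operatorname{span}_1(T)$ holds from the end of scan $j$ until pruning begins.

Order the elements of $\hat T_{j+1}$ by the time of their latest insertion. Each such element $v$ was inserted after scan $j$ of its round. Just before that insertion, $\operatorname{span}_1(T)$ contained $P$ and all predecessors of $v$, but not $v$. By (S1) and (S2), the set $P+\hat T_{j+1}$ therefore lies in $\mathcal I_1$ and has $|P|+|\hat T_{j+1}|$ elements. It is contained in $\operatorname{span}_1(\hat T)$, so (S3) gives
$$r-|\hat T_j|+|\hat T_{j+1}|\le|\hat T|.$$
Summing over $j=1,\dots,k$ yields $kr-|\hat T|\le k|\hat T|$. ∎

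*Proof of Theorem 4.* The sum $\sum_{j=1}^k\operatorname{rank}_2(T_j)$ never decreases, by (4). It increases with every insertion, and its final value is at most $kr$. So there are at most $kr$ insertions, and one of the $k^2$ rounds makes at most $r/k$ of them. By Lemma 8, that round starts with a common independent set of size at least
$$\frac{k}{k+1}\,r-\frac rk\ \ge\ \Bigl(1-\frac2k\Bigr)r\ \ge\ (1-\varepsilon)r.$$
By (4) with $j=1$, the output is at least as large.

To bound the queries, we skip two kinds of tests that are certain to fail.

- Once $T+v\notin\mathcal I_1$ is observed, we skip $v$ for the rest of the current growing step, during which $T$ only grows.
- Once $T_j+v\notin\mathcal I_2$ is observed, we skip $v$ in scan $j$ of all later rounds. This is valid by (4).

Then at most $k^2n$ tests fail in $\mathcal M_1$, at most $kn$ fail in $\mathcal M_2$, and at most $kr$ succeed. Each test takes at most two queries, and pruning takes at most $n$ queries per round. The total is $O(k^2n)=O(n/\varepsilon^2)$. ∎

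## 6 Concluding Remarks

The proof of Theorem 1 turns on one observation. An optimal element that the output does not span in $\mathcal M_2$ was spanned in $\mathcal M_1$ by every earlier solution. All such elements are therefore independent in $\mathcal M_1$ together with the locked set.

With two levels, the error term in Lemma 7 halves in every round. With $k$ levels, we used only an averaging argument. We leave open whether a similar geometric decrease can bring the bound in Theorem 4 down to $O(n\varepsilon^{-1}\log(1/\varepsilon))$.

## References

1. S. Assadi, S. C. Liu, R. E. Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. SOSA 2021.
2. J. Blikstad. Breaking $O(nr)$ for matroid intersection. ICALP 2021. arXiv:2105.05673.
3. J. Blikstad, T.-W. Tu. Efficient matroid intersection via a batch-update auction algorithm. SOSA 2025. arXiv:2410.14901.
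4. D. Chakrabarty, Y. T. Lee, A. Sidford, S. Singla, S. C.-W. Wong. Faster matroid intersection. FOCS 2019.
5. C. Chekuri, K. Quanrud. A fast approximation for maximum weight matroid intersection. SODA 2016.
6. G. Csáji, T. Király, Y. Yokoi. Solving the maximum popular matching problem with matroid constraints. arXiv:2209.02195.
7. W. H. Cunningham. Improved bounds for matroid partition and intersection algorithms. *SIAM J. Comput.* 15(4), 1986.
8. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
9. T. Fleiner. A fixed-point approach to stable matchings and some applications. *Math. Oper. Res.* 28(1), 2003.
10. C.-C. Huang, Y. Kobayashi. Auction-based algorithms for matroid intersection: near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685, 2026.
11. S. Kale, S. Tirodkar. Maximum matching in two, three, and a few more passes over graph streams. APPROX 2017. arXiv:1702.02559.
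12. T. Kavitha. A size-popularity tradeoff in the stable marriage problem. *SIAM J. Comput.* 43(1), 2014.
13. Z. Király. Better and simpler approximation algorithms for the stable marriage problem. *Algorithmica* 60(1), 2011.
14. C. Konrad, F. Magniez, C. Mathieu. Maximum matching in semi-streaming with few passes. APPROX 2012. arXiv:1112.0184.
15. J. Oxley. *Matroid Theory*, 2nd edition. Oxford University Press, 2011.
16. K. Quanrud. Adaptive sparsification for matroid intersection. ICALP 2024.
17. T. Terao. Deterministic $(2/3-\varepsilon)$-approximation of matroid intersection using nearly-linear independence-oracle queries. WADS 2025. arXiv:2410.18820.
18. T. Terao. A faster auction algorithm for weighted matroid intersection. arXiv:2610.00920, 2026.
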